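\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\da}{\dim_{\mathrm A}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Lacunarity of the exceptional directions for the Assouad dimension of planar projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser and Orponen proved that almost every projection of a planar set of Assouad dimension $s$ has Assouad dimension at least $\min\{1,s\}$, and Wu proved that there are only countably many exceptions. We show that the exceptions obey much stronger, quantitative restrictions.

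Every exceptional projection is porous. Our main result is that the directions in which the projection is $\rho$-porous and loses dimension at least $\eps$ contain no binary tree of height greater than $C\rho^{-2}\log(2/\eps)$, with $C$ absolute. In particular they are covered by a power of $\log(1/\delta)$ intervals of length $\delta$. The bound on the height is optimal, up to the value of $C$, for small $\rho$ and $\eps\le\rho^4$. The proof is a short martingale argument.

For $u<s-s^2/4$ we remove the uniformity in the porosity: the set of all directions with projection of dimension at most $u$ contains trees of bounded height only. For $s/2<u<s-s^2/4$ this property characterises the subsets of such sets of directions up to bi-Lipschitz equivalence.
\end{abstract}

\section{Introduction}

Marstrand's theorem \cite{Marstrand} says that a Borel set in the plane of Hausdorff dimension $s$ projects onto a set of Hausdorff dimension $\min\{1,s\}$ in almost every direction. Much later work has asked how small the set of remaining directions must be. We study this question for the Assouad dimension.

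Write $e_\theta=(\cos\theta,\sin\theta)$ and $\pi_\theta x=x\cdot e_\theta$, and let $N_r(A)$ be the least number of sets of diameter at most $r$ that cover $A$. The \emph{Assouad dimension} $\da F$ of a non-empty set $F$ is the infimum of the exponents $s$ for which there is a constant $C$ with
\[
N_r(F\cap B(x,R))\le C(R/r)^s\qquad(x\in F,\ 0<r<R).
\]
See \cite{FraserBook} for background. Fraser and Orponen \cite{FO} proved that every $F\subset\R^2$ satisfies
\begin{equation}\label{FOineq}
\da\pi_\theta F\ge\min\{1,\da F\}
\end{equation}
for almost all $\theta\in[0,\pi)$, and that equality can fail on a set of positive measure. The inequality was extended to higher dimensions in \cite{Fraser}, and the possible failures of equality were studied in \cite{FK}. Orponen \cite{OrponenA} showed that the directions violating \eqref{FOineq} have Hausdorff dimension zero. The strongest result known to us is due to Wu \cite{Wu}: these directions form a countable set, which can be dense. Wu's proof uses ergodic CP-distributions and Hochman's inverse theorem for entropy \cite{Hochman}. Orponen \cite{OrponenR} has a related discretised theorem for Ahlfors regular sets, in which the directions carry a Frostman measure of positive exponent.

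Countability gives no information at any fixed resolution. For instance, it does not prevent a fixed loss of dimension in every rational direction. Our purpose is to determine what the set of directions with a fixed loss can look like. The answer involves the lacunary sets of finite order that appear in the theory of directional maximal operators. The results are stated in Section \ref{results}, together with the case that we leave open.

Throughout, $\log$ is the logarithm to base $2$, and $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$.

\subsection{A short introduction to trees of directions}

\begin{defn}
Let $K\ge0$ be an integer and $\lambda>0$. Let $T=\{\theta_\omega:\omega\in\{-,+\}^K\}\subset\R$, and let $T_v$ consist of the points whose index begins with the word $v$. We call $T$ a \emph{$(K,\lambda)$-tree} if, for every word $v$ of length less than $K$, the gap $d_v=\min T_{v+}-\max T_{v-}$ is positive and
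\[
d_v\ge\lambda\max\{\diam T_{v-},\diam T_{v+}\}.
\]
Such words $v$ are called \emph{nodes}, and $K$ is the \emph{height}. A \emph{$K$-tree} is a $(K,1)$-tree. The \emph{depth} of $E\subset\R$ is the supremum of the $K$ for which $E$ contains a $K$-tree.
\end{defn}

The set $\{3^{-k}:k\ge1\}$ has depth one, whereas $\{1/k:k\ge1\}$ has infinite depth. Depth is a metric variant of Bateman's splitting number \cite{Bateman}, which expresses lacunarity of finite order in the language of trees; see also \cite{KLP}. We need only the following facts, proved in Section \ref{treeproof}.

\begin{lma}\label{trees}
\textup{(a)} Every $(mK,\lambda)$-tree contains a $(K,\lambda(1+\lambda)^{m-1})$-tree. Finiteness of depth is invariant under bi-Lipschitz maps.

\textup{(b)} If $E$ has depth at most $K<\infty$, then $E$ is countable, and for every interval $I$ and $0<r\le|I|$,
\begin{equation}\label{polylog}
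N_r(E\cap I)\le2\big(3+\log(|I|/r)\big)^{2K+1}.
\end{equation}
\end{lma}

A set $A\subset\R$ is \emph{$\rho$-porous}, where $0<\rho\le1$, if every bounded interval $I$ contains an open interval of length $\rho|I|$ that misses $A$. If $\da A<1$, then $A$ is $\rho$-porous for some $\rho$: when $I$ is cut into $k$ equal parts, $A$ meets fewer than $k$ of them, provided $k$ is large in terms of $A$.

Two points of $A$ belong to the same \emph{$r$-class} if a finite chain in $A$ with steps at most $r$ joins them. Such a chain cannot cross a hole longer than $r$, so
\begin{equation}\label{classes}
\text{every $r$-class of a $\rho$-porous set has diameter at most $r/\rho$.}
\end{equation}

\section{Results}\label{results}

\subsection{Projections of general sets}

Our main result is a finite, quantitative form of \eqref{FOineq}.

\begin{thm}\label{main}
There are absolute constants $C,c>0$ with the following property. Let $F\subset\R^2$ be non-empty, and let $T\subset[0,\pi)$ be a $K$-tree such that $\pi_\theta F$ is $\rho$-porous for all $\theta\in T$. Then
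\[
\max_{\theta\in T}\da\pi_\theta F\ge\da F-Ce^{-c\rho^2K}.
\]
Consequently, for $0<\eps\le1$, the set
\[
E(F;\rho,\eps)=\{\theta\in[0,\pi):\pi_\theta F\text{ is $\rho$-porous and }\da\pi_\theta F\le\da F-\eps\}
\]
has depth $\lesssim\rho^{-2}\log(2/\eps)$.
\end{thm}

We prove Theorem \ref{main} in Section \ref{mainproof}. Every direction violating \eqref{FOineq} lies in $E(F;1/k,1/k)$ for some $k$, so Wu's theorem follows. In addition each of these sets satisfies \eqref{polylog}, with an exponent that does not depend on $F$.

For bounded $F$ the same proof works with the upper box dimension on both sides of the inequality. Thus, outside a countable set of directions, either $\da\pi_\theta F=1$ or $\overline\dim_{\mathrm B}\pi_\theta F=\overline\dim_{\mathrm B}F$.

\subsection{Dispensing with uniform porosity}

It is natural to consider all directions with a given loss at once, whatever their porosity constants. Put
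\[
E_u(F)=\{\theta\in[0,\pi):\da\pi_\theta F\le u\},\qquad s=\da F.
\]
If $u<s/2$, this set has at most one element, because $F$ embeds bi-Lipschitzly in the product of any two of its projections. The next theorem goes beyond $s/2$ whenever $0<s<2$.

\begin{thm}\label{nonuniform}
Let $F\subset\R^2$ have Assouad dimension $s$, and let $u<s-s^2/4$. Then $E_u(F)$ has finite depth. In particular, $N_\delta(E_u(F))\le C(\log(1/\delta))^{K}$ for $0<\delta\le1/2$, with $C$ and $K$ depending on $F$ and $u$.
\end{thm}

The proof is in Section \ref{nonuniformproof}. As an illustration, for such $u$ only $O((\log N)^K)$ of the integers $1\le k\le N$ can satisfy $\da\{y+kz:(y,z)\in F\}\le u$.

\subsection{There is no further metric restriction}

\begin{thm}\label{converse}
Let $0<s<2$ and $s/2<u<\min\{1,s\}$.
\begin{enumerate}
\item[\textup{(1)}] For every $K$ there is a self-similar set $F\subset\R^2$ with $\da F=s$ and $N_\delta(E_u(F))\ge(\log(1/\delta))^K$ for all small $\delta$.
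\item[\textup{(2)}] For every $E\subset[0,\pi)$ of finite depth there are a self-similar set $F\subset\R^2$ with $\da F=s$, a number $\rho>0$, and a bi-Lipschitz embedding of $E$ into $E(F;\rho,s-u)$.
\end{enumerate}
\end{thm}

Together with Lemma \ref{trees}(a), the three theorems give a classification.

\begin{cor}\label{classification}
Let $0<s<2$ and $s/2<u<\min\{1,s\}$. For $E\subset[0,\pi)$ the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $E$ has finite depth;
\item[\textup{(ii)}] $E$ embeds bi-Lipschitzly in $E(F;\rho,s-u)$ for some $\rho>0$ and some $F$ with $\da F=s$.
\end{enumerate}
If $u<s-s^2/4$, they are also equivalent to:
\begin{enumerate}
\item[\textup{(iii)}] $E$ embeds bi-Lipschitzly in $E_u(F)$ for some $F$ with $\da F=s$.
\end{enumerate}
\end{cor}

The rate in Theorem \ref{main} is also of the right order.

\begin{thm}\label{rate}
For all integers $m\ge2$ and $K\ge1$ there is a self-similar set $F\subset\R^2$ for which $E(F;\rho,\eps)$ contains a $K$-tree, where
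\[
\rho=\frac1{24m}\qquad\text{and}\qquad\eps=\frac{e^{-6K/m^2}}{4K\log(4m)}.
\]
\end{thm}

Given $\rho\le1/48$ and $\eps\le\rho^4$, apply this with $m=\lfloor1/(24\rho)\rfloor$ and $K=\lfloor m^2\ln(1/\eps)/24\rfloor$. It follows that the largest possible depth of $E(F;\rho,\eps)$ is comparable to $\rho^{-2}\log(1/\eps)$. Theorems \ref{converse} and \ref{rate} are proved in Sections \ref{converseproof} and \ref{rateproof}.

\subsection{The remaining range?}

Theorem \ref{main} covers every loss of dimension, but Theorem \ref{nonuniform} does not, and we have not been able to decide the following.

\begin{ques}
Does $E_u(F)$ have finite depth when $s-s^2/4\le u<\min\{1,s\}$?
\end{ques}

Our argument shows that, along a tall tree, the slices of $F$ can branch only at scales where the projections branch fully. In this range there may be enough such scales to accommodate the slices.

\section{Proof of Theorem \ref{main}: projections of general sets}\label{mainproof}

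\subsection{Proof of Lemma \ref{trees}}\label{treeproof}

(a) In a $(K,\lambda)$-tree we have
\begin{equation}\label{shrink}
\diam T_v\ge(1+\lambda)\diam T_{v\pm}.
\end{equation}
Retain both children at the nodes of length $0,m,2m,\dots$, and only the child $-$ at all other nodes. The retained gaps do not decrease, and \eqref{shrink} gives the first claim. An $A$-bi-Lipschitz image of a $(K,\lambda)$-tree with $\lambda>A^2$ is a $K$-tree after relabelling, since two sets whose distance exceeds both diameters have disjoint convex hulls. This gives the second claim.

(b) An uncountable set has two distinct points all of whose neighbourhoods meet it in uncountable sets. By induction it contains trees of every height. So $E$ is countable.

For a dyadic interval $I$, define the splitting number $\operatorname{sp}(I)$ recursively: $\operatorname{sp}(I)\ge0$ if $I$ meets $E$, and $\operatorname{sp}(I)\ge k+1$ if some dyadic $I'\subset I$ has two halves of splitting number at least $k$.

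We claim that $E\cap I$ contains a $k$-tree if $\operatorname{sp}(I)\ge2k$. For $k\ge1$, there is a dyadic $I'\subset I$ whose halves $I_-<I_+$ have splitting number at least $2k-1$. Each $I_\pm$ contains a dyadic interval whose two halves have splitting number at least $2k-2$. Let $J_-$ be the left half of the one in $I_-$, and $J_+$ the right half of the one in $I_+$. Then $\dist(J_-,J_+)\ge|J_-|+|J_+|$, and the claim follows by induction. Hence $\operatorname{sp}(I)\le2K+1$ for all $I$.

Let $f(n,k)$ be the largest number of dyadic subintervals of length $2^{-n}|I|$ that meet $E$, over all $I$ with $\operatorname{sp}(I)\le k$. At most one half of such an $I$ has splitting number $k$. Thus $f(n,0)\le1$ and $f(n,k)\le f(n-1,k)+f(n-1,k-1)$, which gives $f(n,k)\le(n+1)^k$. An arbitrary interval is covered by two dyadic intervals of at most twice its length, and \eqref{polylog} follows. \qed

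\subsection{A martingale along the tree}

Choose $\omega\in\{-,+\}^K$ uniformly at random. Write $v\prec\omega$ for the $K$ nodes that are prefixes of $\omega$, and $\omega(v)=\pm1$ for the letter of $\omega$ that follows $v$. If numbers $g_v\in[-Q,Q]$ are attached to the nodes, the Azuma--Hoeffding inequality \cite{Azuma} states that
\begin{equation}\label{azuma}
\PP\Big(\Big|\sum_{v\prec\omega}\omega(v)g_v\Big|>\xi K\Big)\le2\exp\Big(-\frac{\xi^2K}{2Q^2}\Big)\qquad(\xi>0).
\end{equation}

Let $F$ and $T$ be as in Theorem \ref{main}. We may assume that $K\ge3$. Descending two generations and using \eqref{shrink}, we may also assume that $\diam T\le1$. Put $\theta_v=\max T_{v-}$ and $\kappa=\min_vd_v/128$. For $v\prec\omega$ we have
\begin{equation}\label{signs}
|\theta_\omega-\theta_v|\le2d_v,\qquad
\omega(v)\sin(\theta_\omega-\theta_v)\ge
\begin{cases}d_v/2&\text{if }\omega(v)=+1,\\0&\text{if }\omega(v)=-1.\end{cases}
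\end{equation}

Let $j\ge0$ be an integer and $x\in F$. Let $J$ be the $(3\cdot2^{-j}d_v)$-class of $\pi_{\theta_v}F$ that contains $\pi_{\theta_v}x$, and define
\[
g_{v,j}(x)=\frac{\pi_{\theta_v}x-\inf J}{2^{-j}d_v},\qquad
M_j(x,\omega)=\sum_{v\prec\omega}\omega(v)g_{v,j}(x).
\]
By \eqref{classes}, $0\le g_{v,j}\le3/\rho$. Say that $x$ is \emph{balanced} for $(j,\omega)$ if $|M_j(x,\omega)|\le K/128$ and $\omega$ has at least $K/4$ plus signs. By \eqref{azuma}, for each fixed $x$ and $j$ this fails with probability at most
\[
\eta:=4e^{-c_0\rho^2K},
\]
where $c_0>0$ is absolute. We may assume that $\eta<1$, since otherwise the theorem is trivial.

\begin{lma}\label{separate}
If $x,\tilde x\in F$ are balanced for $(j,\omega)$ and $2^{-j-1}<|x-\tilde x|\le2^{-j}$, then $|\pi_{\theta_\omega}(x-\tilde x)|>\kappa2^{-j}$.
\end{lma}

\begin{proof}
Suppose not, and put $\theta=\theta_\omega$. Write $x-\tilde x=ae_\theta+b(\sin\theta,-\cos\theta)$. Then $|a|\le\kappa2^{-j}$ and, after exchanging the two points if necessary, $2^{-j-2}\le b\le2^{-j}$. For $v\prec\omega$,
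\[
\pi_{\theta_v}(x-\tilde x)=a\cos(\theta-\theta_v)+b\sin(\theta-\theta_v).
\]
By \eqref{signs} this has modulus at most $3\cdot2^{-j}d_v$. So $\pi_{\theta_v}x$ and $\pi_{\theta_v}\tilde x$ lie in the same class, and
\[
M_j(x,\omega)-M_j(\tilde x,\omega)=\sum_{v\prec\omega}\omega(v)\frac{\pi_{\theta_v}(x-\tilde x)}{2^{-j}d_v}
\ge\frac K4\cdot\frac14\cdot\frac12-\frac K{128}=\frac{3K}{128}.
\]
The left side is at most $2K/128$, a contradiction.
\end{proof}

\begin{prop}\label{discrete}
Let $R>0$, and let $P\subset F$ be a finite set in which all distances between distinct points lie in $(2^{-n}R,R]$. Then
\[
\max_{\theta\in T}N_{\kappa2^{-n}R}(\pi_\theta P)\ge2^{-15\sqrt\eta\,n}|P|.
\]
\end{prop}

\begin{proof}
Porosity is scale invariant, so we may take $R=1$. Let $U(x,\omega)$ be the set of $j\in\{0,\dots,n-1\}$ for which $x$ is not balanced for $(j,\omega)$. Fix $\omega$, a set $I\subset\R$ of diameter at most $\kappa2^{-n}$, and $U\subset\{0,\dots,n-1\}$. Consider the points $x\in P$ with $\pi_{\theta_\omega}x\in I$ and $U(x,\omega)=U$. By Lemma \ref{separate}, the distances between them lie in $\bigcup_{j\in U}(2^{-j-1},2^{-j}]$.

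A planar set with this property has at most $9^{|U|}$ points. Indeed, with $j=\min U$, it splits into nine sets of diameter at most $2^{-j-1}$, and we can use induction on $|U|$. Summing over $U$ and over the sets $I$ of an optimal cover gives
\[
\sum_{x\in P}\eta^{|U(x,\omega)|}\le N_{\kappa2^{-n}}(\pi_{\theta_\omega}P)\,(1+9\eta)^n.
\]
Now average over $\omega$. Since $\EE|U(x,\omega)|\le\eta n$, Jensen's inequality shows that the left side has mean at least $\eta^{\eta n}|P|$. Finally, $\log(1+9\eta)+\eta\log(1/\eta)\le15\sqrt\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u>\max_{\theta\in T}\da\pi_\theta F$. Given a ball $B$ of diameter $R$, let $P\subset F\cap B$ be maximal subject to having all distances greater than $2^{-n}R$. Each $\pi_\theta P$ is a subset of $\pi_\theta F$ of diameter at most $R$. Hence the left side in Proposition \ref{discrete} is at most $C'2^{un}$, with $C'$ independent of $B$ and $n$. So $|P|\le C'2^{(u+15\sqrt\eta)n}$, and $\da F\le u+15\sqrt\eta$. This proves the inequality, and the bound on the depth follows by rearranging it.
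\end{proof}

Keeping $B\supset F$ fixed in this proof gives the version for upper box dimension.

\section{Proof of Theorem \ref{nonuniform}: dispensing with uniform porosity}\label{nonuniformproof}

Assume that $E_u(F)$ has infinite depth. We show that $u\ge s-s^2/4$. The use of an approximate product structure, and the final count of fully branching scales, are modelled on Orponen's argument in \cite[Section 1.1]{OrponenR}; see also \cite{Wu}. In place of the inverse theorems used in those papers we use another martingale.

\subsection{Reduction to a single annulus of directions}

By \eqref{shrink} and compactness, $E_u(F)$ contains a sequence of trees whose heights tend to infinity and which converge to a point. After a rotation we may take this point to be $0$. If a tree has first gap $d$, then one of $T_\pm$ is at distance at least $d/2$ from $0$, and its two children have diameter at most $d/2$. So, discarding two generations, we may assume that each tree satisfies $\diam T\le\dist(T,0)=:D$ with $D>0$.

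Far along the sequence, $\tan T$ is a tree with parameter $1/2$, and it lies in $[D,4D]$ or in $[-4D,-D]$. Multiply it by a suitable power $2^t$ and apply Lemma \ref{trees}(a). Since $\pi_\theta(y,z)=\cos\theta\,(y+z\tan\theta)$, we obtain the following.

\medskip\noindent
$(*)$ \emph{For all $K$, $\lambda$ and $L$ there are an integer $t\ge L$ and a $(K,\lambda)$-tree $T$, contained in $[1/8,1]$ or in $[-1,-1/8]$, such that $\da\{2^ty+\alpha z:(y,z)\in F\}\le u$ for all $\alpha\in T$.}

\subsection{A measure with small slices}

For a real number or vector $U$ and $j\in\Z$, write $U_j=\lfloor2^jU\rfloor$, coordinatewise. Let $|P|_n$ be the number of values of $x_n$ for $x\in P$. A \emph{piece} is a subset of $[0,1)^2$ that is contained in a homothetic copy of $F$. By the definition of $s$, we have $|P|_n\le2^{(s+o(1))n}$ uniformly over all pieces, and there are sequences of pairs $(P,n)$ with $n\to\infty$ and $n^{-1}\log|P|_n\to s$.

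Let $a$ be the infimum of $\liminf n^{-1}\log|\pi_0P|_n$ over all such sequences. By a diagonal argument there is one along which $n^{-1}\log|\pi_0P|_n\to a$. We fix it, and all limits $n\to\infty$ are taken along it. The minimality of $a$ has the following consequence.

\medskip\noindent
(M) \emph{For each $\eps>0$ there is $\zeta>0$ such that, for large $L$, every piece with $|P'|_L\ge2^{(s-\zeta)L}$ has $|\pi_0P'|_L\ge2^{(a-\eps)L}$.}
\medskip

Choose one point of $P$ from each dyadic square of side $2^{-n}$ that meets $P$, and let $X=(Y,Z)$ be uniformly distributed on these points. With $H$ denoting Shannon entropy,
\[
H(X_n)=(s+o(1))n,\qquad H(Y_n)\le(a+o(1))n.
\]
Let $j$ be uniform on $\{0,\dots,n-1\}$ and independent of $X$. For discrete variables $U,V$, let $\iota(U\mid V)=-\log\PP(U\mid V)$ be the conditional information. It is computed with $j$ fixed and evaluated at the values that occur. We use two standard facts, valid for $r>0$.
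\begin{enumerate}
\item[(I1)] If, on an event $G$, the variable $U$ lies in a set of at most $N$ elements determined by $V$, then $\PP(G\text{ and }\iota(U\mid V)>\log N+r)\le2^{-r}$.
\item[(I2)] If $V'$ determines $V$, then $\PP(\iota(U\mid V')>\iota(U\mid V)+r)\le2^{-r}$.
\end{enumerate}
The first is a union bound. The second is Markov's inequality for the ratio $\PP(U\mid V)/\PP(U\mid V')$, whose mean is at most $1$.

For each of the variables $U$ below, a telescoping sum gives, with $L$ fixed,
\begin{equation}\label{telescope}
\EE\,\iota(U_{j+L}\mid U_j)=\frac Ln H(U_n)+o(1)\qquad(n\to\infty).
\end{equation}
Also, shifting $j$ by a constant changes probabilities and means by $o(1)$.

\begin{lma}\label{slices}
Let $\eps>0$, and let $L$ be large enough in terms of $\eps$ and $F$. Let $t\ge L$ be an integer, $1/8\le|\alpha|\le1$, and $W=2^tY+\alpha Z$. For all large $n$, each of the inequalities
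\begin{align}
\iota(Z_{j+L}\mid Z_j,W_{j+L})&\le(s/2+\eps)L,\label{upper}\\
\iota(W_{j+L}\mid W_j)&\ge(s/2-\eps)L\label{lower}
\end{align}
holds with probability at least $1-\eps$.
\end{lma}

\begin{proof}
Write $\xi\preceq b$ if, for every $\eps>0$,
\[
\lim_{L\to\infty}\ \sup_{t,\alpha}\ \limsup_{n\to\infty}\ \PP(\xi>(b+\eps)L)=0,
\]
and define $\xi\succeq b$ in the same way with the event $\xi<(b-\eps)L$. In every information $\xi$ below, the variable has at most $4^L$ possible values given the condition. So $\xi/L$ is uniformly integrable, by (I1). Consequently:
\begin{enumerate}
\item[(I3)] If $\xi\preceq b$ and $\liminf_n\EE\xi\ge bL$, then $\xi\succeq b$. If $\xi\succeq b$ and $\limsup_n\EE\xi\le bL$, then $\xi\preceq b$.
\end{enumerate}

The part of $P$ in a dyadic square rescales to a piece. So (I1) gives $\iota(X_{j+L}\mid X_j)\preceq s$, and then \eqref{telescope} and (I3) give $\iota(X_{j+L}\mid X_j)\succeq s$.

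Next we show that $\iota(Y_{j+L}\mid X_j)\succeq a$. Otherwise, for some $\eps>0$, with $\zeta$ as in (M), there are arbitrarily large $L$ and some $n$ for which
\[
\iota(Y_{j+L}\mid X_j)<(a-\eps)L\quad\text{and}\quad\iota(X_{j+L}\mid X_j)\ge(s-\zeta/2)L
\]
hold together with probability at least $\eps$. The same is then true conditionally on some value of $(j,X_j)$. The points of the corresponding square at which both inequalities hold rescale to a piece $P'$ with $|P'|_L\ge\eps2^{(s-\zeta/2)L}$ and $|\pi_0P'|_L<2^{(a-\eps)L}$. This contradicts (M).

By (I2) it follows that $\iota(Y_{j+L}\mid Y_j)\succeq a$. Using \eqref{telescope}, (I3) and the chain rule, we obtain
\begin{gather*}
\iota(Y_{j+t+L}\mid Y_{j+t})\preceq a,\\
\iota(Z_{j+L}\mid Z_j,Y_{j+L})=\iota(X_{j+L}\mid X_j)-\iota(Y_{j+L}\mid X_j)\preceq s-a.
\end{gather*}

Put $V_j=(Z_j,W_j)$. This determines $Y_{j+t}$ up to $O(1)$ choices, and $Y_{j+t}$ determines $Y_{j+L}$ because $t\ge L$. So, for any $\eps>0$, there are sets $A,B$ determined by $(j,V_j)$ with
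\[
|A|\lesssim2^{(a+\eps)L},\qquad|B|\lesssim2^{(s-a+\eps)L},
\]
such that $(Y_{j+t+L},Z_{j+L})\in A\times B$ with probability tending to $1$ in the above sense. Since $1/8\le|\alpha|\le1$, any two of $Y_{j+t+L}$, $Z_{j+L}$ and $W_{j+L}$ determine the third up to $O(1)$ choices. On this event, therefore, $V_{j+L}$ has $\lesssim|A||B|$ possible values given $V_j$. Likewise, given $(Z_j,W_{j+L})$, the number of possible values of $Z_{j+L}$ is $\lesssim\min\{|A|,|B|\}\lesssim2^{(s/2+\eps)L}$. By (I1),
\[
\iota(V_{j+L}\mid V_j)\preceq s,\qquad\iota(Z_{j+L}\mid Z_j,W_{j+L})\preceq s/2.
\]
The second relation gives \eqref{upper}. As $H(V_n)\ge H(X_n)-O(1)$, the first relation, \eqref{telescope} and (I3) give $\iota(V_{j+L}\mid V_j)\succeq s$. Hence
\[
\iota(W_{j+L}\mid V_j)=\iota(V_{j+L}\mid V_j)-\iota(Z_{j+L}\mid Z_j,W_{j+L})\succeq s/2,
\]
and (I2) yields \eqref{lower}.
\end{proof}

\subsection{Slices branch only where projections branch fully}

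We choose parameters in the following order. Fix $0<\eps<1/20$. Take $L\ge1/\eps$ large in terms of $\eps$ and $F$. Put $Q=2^{2L+1}$ and $\lambda=3Q/\eps$, and fix a finite $(1/\lambda)$-dense subset $\mathcal N$ of $\{\delta\in\R:2^{-L}\le|\delta|\le1\}$. Take $K$ large in terms of these data, and let $t$ and $T=\{\alpha_\omega\}$ be given by $(*)$. For each node $v$, put $\alpha_v=\max T_{v-}$, and choose the integer $\tau_v\ge0$ for which $\kappa_v:=2^{\tau_v}d_v\in(1/2,1]$. Fix an integer $m\ge L$ with $2^{\tau_v-m}\le1/\lambda$ for all $v$. Finally, let $n$ be large.

Write $W^\alpha(y,z)=2^ty+\alpha z$, and abbreviate $W^\alpha(X)$ to $W^\alpha$. For $\alpha\in T$, the values of $W^\alpha$ form a subset, of diameter at most $2^t+1$, of a homothetic copy of the set in $(*)$. Therefore
\begin{equation}\label{smallproj}
H(W^\alpha_n)\le(u+o(1))n\qquad(\alpha\in T).
\end{equation}

In the rest of this section a point means a value of $X$. Call a point \emph{heavy} for $(v,j)$ if, at that point,
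\[
\iota\big(W^{\alpha_v}_{j+\tau_v}\mid W^{\alpha_v}_{j+\tau_v-L}\big)\le(1-\eps)L,
\]
and \emph{light} otherwise. Put $\sigma=\max_v\PP(X\text{ is light for }(v,j))$.

Let $p_{v,j}(x)=2^{j+\tau_v}W^{\alpha_v}(x)$, and let $S_{v,j}$ be the union of the intervals $[i,i+1)$, $i\in\Z$, that contain $p_{v,j}(x)$ for some heavy $x$. Each dyadic interval of length $2^L$ contains at most $2^{(1-\eps)L}$ of these intervals. Define
\[
\phi(p)=\phi_{v,j}(p)=\max\{0,1-\dist(p,S_{v,j})\},
\]
with $\phi=0$ if $S_{v,j}$ is empty. For $\delta\in\mathcal N$ put $h=\kappa_v\delta$ and $N=\lceil2^L/|h|\rceil\le Q$.

The points $p+ih$, $0\le i<N$, lie in an interval of length $2^L$, and each unit interval contains at most $2/|h|$ of them. So the average of $\phi$ over these points is $\lesssim2^{-\eps L}$, and hence at most $\eps$ for large $L$. The function
\[
g(p)=g_{v,j,\delta}(p)=\sum_{i=0}^{N-1}\Big(1-\frac{i+1}N\Big)\phi(p+ih)
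\]
is bounded by $Q$, is $Q$-Lipschitz, and satisfies
\begin{equation}\label{coboundary}
g(p)-g(p+h)=\phi(p)-\frac1N\sum_{i=0}^{N-1}\phi(p+ih)\ge\phi(p)-\eps.
\end{equation}

Let $\omega$ be uniform and independent of $(j,X)$, and put
\[
M_{j,\delta}(x,\omega)=\sum_{v\prec\omega}\omega(v)\,g_{v,j,\delta}(p_{v,j}(x)).
\]
We now call $x$ \emph{balanced} for $(j,\omega)$ if $|M_{j,\delta}(x,\omega)|\le\eps K$ for all $\delta\in\mathcal N$, and $\omega$ has at least $(1/2-\eps)K$ plus signs. By \eqref{azuma}, if $K$ is large then this fails with probability at most $\eps$, for every $x$ and $j$. Call $x$ \emph{good} for $(j,\omega)$ if it is balanced, and is heavy for $(v,j)$ at more than $4\eps K$ nodes $v\prec\omega$ with $\omega(v)=+1$.

\begin{lma}\label{decode}
Let $x=(y,z)$ and $\tilde x=(\tilde y,\tilde z)$ be good for $(j,\omega)$. If they give the same values of $Z_j$ and of $W^{\alpha_\omega}_{j+m}$, then $|z-\tilde z|<2^{-j-L}$.
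\end{lma}

\begin{proof}
If not, some $\delta\in\mathcal N$ lies within $1/\lambda$ of $2^j(z-\tilde z)$. For $v\prec\omega$,
\[
W^{\alpha_v}(\tilde x)-W^{\alpha_v}(x)=\big(W^{\alpha_\omega}(\tilde x)-W^{\alpha_\omega}(x)\big)+(\alpha_\omega-\alpha_v)(z-\tilde z).
\]
The first term on the right has modulus at most $2^{-j-m}$. The number $\alpha_\omega-\alpha_v$ lies within $d_v/\lambda$ of $d_v$ if $\omega(v)=+1$, and within $d_v/\lambda$ of $0$ otherwise. So $p_{v,j}(\tilde x)-p_{v,j}(x)$ lies within $3/\lambda$ of $\kappa_v\delta$ in the first case, and within $3/\lambda$ of $0$ in the second. Using $3Q/\lambda=\eps$ and \eqref{coboundary}, we get
\[
M_{j,\delta}(x,\omega)-M_{j,\delta}(\tilde x,\omega)\ge\sum_{v\prec\omega,\ \omega(v)=+1}\phi_{v,j}(p_{v,j}(x))-2\eps K>2\eps K.
\]
This is impossible, as both points are balanced.
\end{proof}

\subsection{Conclusion}

The expected number of nodes $v\prec\omega$ at which $\omega(v)=+1$ and $X$ is light is at most $\sigma K/2$. If $X$ is balanced but not good, this number is at least $(1/2-5\eps)K$. By Markov's inequality, $X$ fails to be good with probability at most $\eps+\sigma/(1-10\eps)=\sigma+O(\eps)$. Fix a word $\omega$ for which this bound holds with only $(j,X)$ random, and put $W=W^{\alpha_\omega}$.

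Suppose that $(Z_j,W_{j+m})$ is given. If $X$ is good, Lemma \ref{decode} leaves at most two values for $Z_{j+L}$. If $X$ is not good but \eqref{upper} holds, there are at most $2^{(s/2+\eps)L}$ values. In the remaining case, which has probability at most $\eps$, there are at most $2^L$. Specifying the case costs at most $\log3$ bits, so
\[
\frac1n\sum_{j=0}^{n-1}H(Z_{j+L}\mid Z_j,W_{j+m})\le\big(\sigma s/2+O(\eps)\big)L.
\]
Replacing $W_{j+m}$ by $W_{n+m}$ does not increase the left side, and makes the sum telescope. By \eqref{smallproj}, the left side is therefore at least
\[
\frac LnH(Z_n\mid W_{n+m})-o(1)\ge\frac Ln\big(H(X_n)-H(W_n)\big)-o(1)\ge(s-u)L-o(1).
\]
For large $n$ we conclude that
\begin{equation}\label{first}
s-u\le\sigma s/2+O(\eps).
\end{equation}

Now take a node $v$ at which the maximum $\sigma$ is attained, and consider the information $\iota(W^{\alpha_v}_{j+\tau_v}\mid W^{\alpha_v}_{j+\tau_v-L})$. Its mean is at most $uL+o(1)$, by \eqref{telescope} and \eqref{smallproj}. It exceeds $(1-\eps)L$ with probability $\sigma$. By \eqref{lower}, it is at least $(s/2-\eps)L$ with probability at least $1-\eps-o(1)$. Hence
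\begin{equation}\label{second}
u-s/2\ge\sigma(1-s/2)-O(\eps).
\end{equation}
Eliminating $\sigma$ from \eqref{first} and \eqref{second} gives
\[
\frac s2\Big(u-\frac s2\Big)\ge\Big(1-\frac s2\Big)(s-u)-O(\eps),
\]
that is, $u\ge s-s^2/4-O(\eps)$. The implicit constant is absolute, so letting $\eps\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{converse}}\label{converseproof}

In this section and the next we use the standard fact that a self-similar set with $k$ disjoint first-level parts of common ratio $r$ has Assouad dimension $\log k/\log(1/r)$; see \cite{FraserBook}.

For a large integer $m$, put $M=m^{2/s}>m$ and $Q=\lfloor M^u/(5m)\rfloor$. Since $u>s/2$, the number $Q$ grows like a positive power of $M$. Let
\begin{gather*}
A=\Big\{\sum_{i\ge1}a_iM^{-i}:a_i\in\{0,\dots,m-1\}\Big\},\\
\Phi=\Big\{\sum_{k\ge1}b_kM^{-k}:b_k\in\Z,\ \sum_k|b_k|\le Q\Big\}\subset[-1,1].
\end{gather*}
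Then $A\times A$ is self-similar and has dimension $s$. For $\beta\in\Phi$,
\[
A+\beta A\subset\Big\{\sum_{i\ge1}c_iM^{-i}:c_i\in\Z,\ |c_i|\le m(Q+1)\Big\}.
\]
The number of digits on the right is $2m(Q+1)+1\le5mQ\le M^u<M$. So that set has dimension at most $u$, and is $\rho$-porous for some $\rho>0$.

Let $F$ be $A\times A$ rotated through $\pi/2$. The bi-Lipschitz map $\beta\mapsto\pi/2+\arctan\beta$ takes $\Phi$ into $E(F;\rho,s-u)\subset E_u(F)$. It remains to find the required subsets of $\Phi$.

(1) If $Q\ge K+1$, then $\Phi$ contains the $\binom n{K+1}$ sums of $K+1$ distinct numbers among $M^{-1},\dots,M^{-n}$. These sums are $(M^{-n}/2)$-separated, which proves (1).

(2) Rescale $E$ into $[0,1)$, and let $K$ be its depth. By \eqref{polylog} we have $\da E=0$, so $E$ is $\rho_0$-porous for some $\rho_0>0$. Define the \emph{rank} of a non-empty subset of $E$ as the greatest height of a tree with parameter $\rho_0$ that it contains. By Lemma \ref{trees}(a), all ranks are bounded by some $K_0$. Neither $\rho_0$ nor $K_0$ depends on $M$.

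Let $\mathcal C_k$ be the partition of $E$ into $M^{-k}$-classes, so that $\mathcal C_0=\{E\}$. Members of $\mathcal C_k$ have diameter at most $M^{-k}/\rho_0$, and their convex hulls are at mutual distance at least $M^{-k}$. By \eqref{polylog}, a member of $\mathcal C_{k-1}$ contains at most
\[
b:=2(3+\log(M/\rho_0))^{2K+1}
\]
members of $\mathcal C_k$, which we call its children. At most one child has the same rank as its parent, since two such children would together contain a taller tree.

Label the children from left to right by consecutive integers, giving the label $0$ to a child of maximal rank. For $\theta\in E$, let $b_k(\theta)$ be the label of its class in $\mathcal C_k$. Then $|b_k(\theta)|\le b$. The rank drops at each non-zero label, so at most $K_0$ of the labels are non-zero. Choose $m$ so large that $K_0b\le Q$. Then
\[
\beta(\theta)=\sum_{k\ge1}b_k(\theta)M^{-k}\in\Phi.
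\]
Suppose that $\theta<\theta'$ are first separated by $\mathcal C_k$. Then $M^{-k}\le\theta'-\theta\le M^{-k+1}/\rho_0$. The terms of index greater than $k$ contribute at most $2QM^{-k-1}\le M^{-k}/2$ to $\beta(\theta')-\beta(\theta)$, so
\[
\tfrac12M^{-k}\le\beta(\theta')-\beta(\theta)\le2bM^{-k}.
\]
Thus $\beta$ is a bi-Lipschitz embedding of $E$ into $\Phi$. \qed

\section{Proof of Theorem \ref{rate}}\label{rateproof}

We use a digit distribution that changes very little under a unit shift. As in Kakutani's theorem on product measures \cite{Kakutani}, the change is measured by the Hellinger affinity.

For $a\in\Z$ let $\psi(a)=\max\{0,m-|a-m|\}$, and let $q$ be the probability distribution proportional to $\psi^2$. It is supported on $\{1,\dots,2m-1\}$. Since $\sum\psi(a)^2=(2m^3+m)/3$ and $\sum(\psi(a+1)-\psi(a))^2=2m$,
\[
\sum_a\sqrt{q(a)q(a+1)}=1-\frac3{2m^2+1}\ge e^{-3/m^2}.
\]

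Let $U=(a_1,\dots,a_K,b)$ have independent entries, where the $a_i$ have law $q$ and $b$ is uniform on $\{0,1\}$. For $\omega\in\{0,1\}^K$ put $U^\omega=(a_i+\omega_ib)_{i=1}^K$, and let $P_0,P_1$ be its laws given $b=0$ and $b=1$. The binary entropy of $p$ is at least $2\min\{p,1-p\}$. Together with the Cauchy--Schwarz inequality, this gives
\begin{align*}
H(U)-H(U^\omega)=H(b\mid U^\omega)&\ge\sum\min\{P_0,P_1\}\\
&\ge\frac12\Big(\sum\sqrt{P_0P_1}\Big)^2\ge\frac12e^{-6K/m^2}=:4\gamma.
\end{align*}

Take $N$ independent copies of $U$, with $N$ large. Apply the law of large numbers to the information of $U$ and of each $U^\omega$, and let $\mathcal D$ be the set of $N$-tuples that are typical for all of them. We obtain
\[
\log|\mathcal D|\ge N(H(U)-\gamma),\qquad\log|\mathcal D^\omega|\le N(H(U^\omega)+\gamma)\quad\text{for all }\omega,
\]
where $\mathcal D^\omega$ is the image of $\mathcal D$ under $U\mapsto U^\omega$ applied to each entry.

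Put $M=4m$. Let $F$ consist of the points
\[
(y,z)=\sum_{l\ge0}M^{-lK}\Big(\sum_{i=1}^Ka_{l,i}M^{-i},\ b_l\Big)
\]
for which each successive group of $N$ blocks $(a_{l,1},\dots,a_{l,K},b_l)$ belongs to $\mathcal D$. Let $\beta_\omega=\sum_{i=1}^K\omega_iM^{-i}$. The base $M$ digit of $y+\beta_\omega z$ in position $lK+i$ is $a_{l,i}+\omega_ib_l\le2m$. So $F$ and $F^\omega=\{y+\beta_\omega z:(y,z)\in F\}$ are self-similar with ratio $M^{-NK}$, and have $|\mathcal D|$ and $|\mathcal D^\omega|$ disjoint first-level parts respectively. Therefore
\[
\da F-\da F^\omega\ge\frac{2\gamma}{K\log M}=\frac{e^{-6K/m^2}}{4K\log(4m)}.
\]

For $w\in F^\omega$ and $k\in\Z$, the fractional part of $M^kw$ is less than $2/3$. An interval $I$ with $2M^{-k}\le|I|<2M^{-k+1}$ contains an $M$-adic interval of length $M^{-k}$, and the open last third of that interval misses $F^\omega$. So $F^\omega$ is $1/(24m)$-porous.

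Finally, $F^\omega$ is a dilate of $\pi_\theta F$ for $\theta=\arctan\beta_\omega$. The numbers $\beta_\omega$ form a $(K,6)$-tree in $[0,1]$, where the derivative of $\arctan$ lies in $[1/2,1]$. Hence these directions form a $K$-tree. \qed

\end{document}
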